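\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{rk}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{notn}{Notation}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\move}{move}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Transitive $p$-groups of minimal movement]{On transitive $p$-groups of minimal movement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for an odd prime $p$, a transitive $p$-group attains Praeger's
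bound for the degree in terms of the movement if and only if it has
exponent~$p$. This answers a question of Hassani, Khayaty, Khukhro and Praeger.
All other transitive $p$-groups miss the bound by a factor greater than
$1 + 1/(2p^2)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}
\noindent
Cheryl Praeger showed that a transitive permutation group which moves every
subset only a little must have small degree~\cite{Praeger}. Let $G$ be a
transitive permutation group on a finite set $\Omega$ of size $n > 1$. The
\emph{movement} of $g \in G$ is
\[
\move(g) = \max_{\Gamma \subseteq \Omega} \abs{\Gamma^g \setminus \Gamma} \, ,
\]
and the movement $m$ of $G$ is the largest movement of any of its elements. If
$G$ is not a $2$-group, and $p$ is the least odd prime dividing $\abs{G}$, then
Praeger's bound is
\[
n \leq \left\lfloor \frac{2mp}{p-1} \right\rfloor \, .
\]
We say that $G$ has \emph{minimal movement} if equality holds. For $p=3$ these
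groups were classified by Gardiner, Mann and
Praeger~\cite{GardinerPraeger,MannPraeger}. Larger primes were treated in 1999
by Hassani, Khayaty, Khukhro and Praeger.

\begin{theorem}[Theorem~1.2 of \cite{HKKP}]
\label{thm:HKKP}
Suppose that $G$ has minimal movement and that $p \geq 5$. Then one of the
following holds:
\begin{enumerate}
\item
\label{enum:HKKP1}
$n = p$ and $G = C_p \rtimes C_{2^a}$, where $a \geq 1$ and $2^a$ divides $p-1$.
\item
\label{enum:HKKP2}
$n = 2^s p$ with $1 < 2^s < p$, and $G = T \rtimes C_p$. Here $C_p$ has no fixed
points, $T$ is a $2$-group with $p$ orbits of length $2^s$, and each element
of~$T$ moves at most $2^s(p-1)$ points.
\item
\label{enum:HKKP3}
$G$ is a $p$-group.
\end{enumerate}
\end{theorem}

\noindent
The groups in the third case were not determined. Every transitive group of
exponent~$p$ is an example, and the authors raised the possibility that there
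are no others.

\begin{question}[Hassani, Khayaty, Khukhro and Praeger~\cite{HKKP}]
\label{qn:HKKP}
Let $p$ be an odd prime. Does every transitive $p$-group of minimal movement
have exponent~$p$?
\end{question}

\noindent
Earlier progress went by way of derangements, that is, elements without fixed
points. In a $p$-group of minimal movement every derangement has order~$p$,
which leads to a second question.

\begin{question}[Mann and Praeger; p.~905 of \cite{MannPraeger}]
\label{qn:MP}
If every derangement in a transitive $p$-group has order~$p$, must the group
have exponent~$p$?
\end{question}

\noindent
The answer is yes for $p \leq 3$ by \cite[Proposition~2]{MannPraeger}. For
$p \geq 5$, the best general result we know of on either question is
\cite[Proposition~6.1]{HKKP}, which bounds the exponent by a function of~$p$.
Burness and Tong-Viet discuss Question~\ref{qn:MP} in~\cite{BurnessTongViet},
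and answer it for the Sylow subgroups of certain affine primitive groups.

In this paper we settle Question~\ref{qn:HKKP} for all odd primes. We do not
settle Question~\ref{qn:MP}. In place of a derangement of order greater than~$p$,
we find an element whose long cycles outweigh its fixed points. For a
permutation~$g$ of $p$-power order, write $\fix(g)$ for the number of fixed
points, and $\ell(g)$ for the number of points lying in cycles of length
greater than~$p$.

\begin{theorem}
\label{thm:long}
Let $p$ be an odd prime, and $G$ a transitive $p$-group of degree~$n$ and
exponent greater than~$p$. Then $G$ contains an element $g$ with
\[
\ell(g) > p \fix(g) + \frac{n}{2p} \, .
\]
\end{theorem}

\begin{proof}
In the notation of~\S\ref{section:cycles}, the claim is that $e(G) > 1/(2p)$. We
use induction on~$n$. Pick $z \in Z(G)$ of order~$p$, and let $\Sigma$ be the
set of orbits of~$\langle z \rangle$. If the group induced by $G$ on~$\Sigma$ has
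exponent greater than~$p$, then the claim follows from the inductive hypothesis
and Lemma~\ref{lemma:blocks}. If not, then Hypothesis~\ref{hypo:central} holds,
and the claim is Proposition~\ref{prop:main}.
\end{proof}

\noindent
Our main result follows. Besides answering Question~\ref{qn:HKKP}, it shows that
the least possible movement is separated from all other values by a fixed
proportion of the degree.

\begin{theorem}
\label{thm:main}
Let $p$ be an odd prime, and $G$ a transitive $p$-group of degree $n > 1$ and
movement~$m$. Set $m_0 = (p-1)n/(2p)$.
\begin{enumerate}
\item
\label{enum:main1}
If $G$ has exponent $p$, then $m = m_0$.
\item
\label{enum:main2}
If $G$ has exponent greater than $p$, then
$m > \bigl(1 + \frac{1}{2p^2}\bigr) m_0$.
\end{enumerate}
In particular, $G$ has minimal movement if and only if it has exponent~$p$.
\end{theorem}

\begin{proof}
Part~(\ref{enum:main1}) is already in~\cite{HKKP}. If $G$ has exponent~$p$, then
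Lemma~\ref{lemma:movement} gives $\move(g) = m_0 (1 - \fix(g)/n)$ for every
$g \in G$; and a non-trivial central element has no fixed points. For
part~(\ref{enum:main2}), apply Lemma~\ref{lemma:movement} to the element provided
by Theorem~\ref{thm:long}.

Finally, $m_0$ is an integer. So in case~(\ref{enum:main2}) we have
$m \geq m_0 + 1$, and therefore $2mp/(p-1) > n + 2$.
\end{proof}

\begin{corollary}
\label{coroll:classification}
The groups which occur in case~\textup{(\ref{enum:HKKP3})} of
Theorem~\ref{thm:HKKP} are precisely the transitive groups of exponent~$p$. A
transitive group whose order has least prime divisor $p \geq 5$ has minimal
movement if and only if it has exponent~$p$.
\end{corollary}

\begin{proof}
The first statement is contained in Theorem~\ref{thm:main}. The second follows,
as the groups in cases (\ref{enum:HKKP1}) and~(\ref{enum:HKKP2}) of
Theorem~\ref{thm:HKKP} have even order.
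\end{proof}

\noindent
Only this corollary depends on the work cited above. The proofs of Theorems
\ref{thm:long} and~\ref{thm:main} use nothing beyond counting and the basic
properties of $p$-groups.

\subsection*{Structure of the paper}
Section~\ref{section:cycles} expresses movement in terms of cycles. In
\S\ref{section:central} we set up the minimal case, where $p$th powers may be
viewed as $\F$-valued functions on a block system, and in \S\ref{section:sums} we
bound the supports of these functions from below.

Section~\ref{section:integrality} contains the key step: on suitable cosets,
each value is taken an integral number of times on average. In
\S\ref{section:minimal} we apply this to a normal subgroup which is minimal
subject to having exponent greater than~$p$.

\section{Cycles and movement}
\label{section:cycles}
\noindent
From now on $p$ is an odd prime. All groups and sets are finite, and
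permutations act on the right.

\begin{notn}
Let $g$ be a permutation of $p$-power order on a set of size~$n$. We write
$\cyc(g)$ for its number of cycles, including those of length one. Note that
$\ell(g)$ is the number of points moved by~$g^p$. The \emph{excess} of $g$ is
\[
e(g) = \frac{\ell(g) - p \fix(g)}{n} \, .
\]
For a permutation $p$-group $G$ we set $e(G) = \max \{ e(g) \mid g \in G \}$.
\end{notn}

\noindent
The equality in the following lemma is well known.

\begin{lemma}
\label{lemma:movement}
Let $g$ be a permutation of $p$-power order on a set of size~$n$. Then
\[
\move(g) = \frac{n - \cyc(g)}{2} \geq
\frac{(p-1)n}{2p} \left( 1 + \frac{e(g)}{p} \right) \, ,
\]
with equality throughout if $g^{p^2} = 1$.
\end{lemma}

\begin{proof}
The number $\abs{\Gamma^g \setminus \Gamma}$ counts the points
$\alpha \in \Gamma$ with $\alpha^g \notin \Gamma$. If $\alpha$ is such a point
then $\alpha^g$ is not, so a cycle of odd length~$t$ contains at most $(t-1)/2$
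of them. This bound is attained when $\Gamma$ meets the cycle in
$\{\alpha^{g^{2i}} \mid 0 \leq i < (t-1)/2\}$. Summing over the cycles gives the
formula for $\move(g)$.

Every cycle of length greater than $p$ has length at least $p^2$. Hence
\[
\cyc(g) \leq \fix(g) + \frac{n - \fix(g) - \ell(g)}{p} + \frac{\ell(g)}{p^2}
= \frac{n}{p} - \frac{(p-1)n}{p^2} \, e(g) \, ,
\]
with equality if $g^{p^2} = 1$. The result follows.
\end{proof}

\begin{example}
The cyclic group of order $p^2$, acting regularly, has excess~$1$ and movement
$(1 + 1/p)\, m_0$. So the term $1/(2p^2)$ in Theorem~\ref{thm:main} cannot be
replaced by~$1/p$. We do not know the best possible value.
\end{example}

\begin{lemma}
\label{lemma:blocks}
Let $G$ be a transitive $p$-group, $\Sigma$ a system of blocks for~$G$, and
$G^{\Sigma}$ the group induced on~$\Sigma$. Then $e(G) \geq e(G^{\Sigma})$.
\end{lemma}

\begin{proof}
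Let $b$ be the size of the blocks, and let $g \in G$ induce $\bar{g}$
on~$\Sigma$. Each fixed point of $g$ lies in a block fixed by~$\bar{g}$, and each
point of a block moved by $\bar{g}^p$ is moved by~$g^p$. So
$\fix(g) \leq b \fix(\bar{g})$ and $\ell(g) \geq b \, \ell(\bar{g})$, whence
$e(g) \geq e(\bar{g})$.
\end{proof}

\section{Central blocks}
\label{section:central}
\noindent
The induction in the proof of Theorem~\ref{thm:long} leaves the following
situation, which we assume for the rest of the paper.

\begin{hypothesis}
\label{hypo:central}
The $p$-group $G$ acts faithfully and transitively on a set $\Omega$ of
size~$n$, and $z \in Z(G)$ has order~$p$. Moreover:
\begin{itemize}
\item
$G$ has exponent greater than~$p$.
\item
For every $g \in G$, the element $g^p$ acts trivially on the set $\Sigma$ of
orbits of~$\langle z \rangle$.
\end{itemize}
\end{hypothesis}

\noindent
We refer to the elements of $\Sigma$ as \emph{blocks}. Since $z$ is central it
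has no fixed points, and so there are $d = n/p$ blocks, each of size~$p$. We
have $d > 1$, because a $p$-group of degree~$p$ has no element of order~$p^2$.

If $g \in G$ fixes the block $B$, then on $B$ it commutes with the $p$-cycle
induced by~$z$. Hence it acts on $B$ as a power of~$z$.

\begin{notn}
Let $K$ be the kernel of the action of $G$ on~$\Sigma$. For $k \in K$ and
$B \in \Sigma$, define $k(B) \in \F$ by the condition that $k$ acts on $B$ as
$z^{k(B)}$. This identifies $K$ with an additive group of functions
$\Sigma \rightarrow \F$. As $z$ is central,
\begin{equation}
\label{eqn:conj}
k^g(B^g) = k(B) \quad \text{for all $k \in K$, $g \in G$ and $B \in \Sigma$.}
\end{equation}
The \emph{support} of $k$ is $\supp(k) = \{B \in \Sigma \mid k(B) \neq 0\}$, and
its \emph{weight} is $w(k) = \abs{\supp(k)}/d$.

By hypothesis $g^p \in K$ for all $g \in G$. We set $s(g) = \abs{\supp(g^p)}$,
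and write $f(g)$ for the number of blocks fixed by~$g$.
\end{notn}

\begin{lemma}
\label{lemma:sf}
For every $g \in G$ we have
\[
e(G) \geq \frac{s(g) - f(g)}{d} \geq 2 w(g^p) - 1 \, .
\]
\end{lemma}

\begin{proof}
Consider the elements $gz^i$ for $0 \leq i < p$. They all have $p$th power
$g^p$, and so $\ell(gz^i) = p \, s(g)$. A point is fixed by exactly one of them
if its block is fixed by~$g$, and by none of them otherwise. Therefore
$\sum_i \fix(gz^i) = p f(g)$, and $\fix(gz^i) \leq f(g)$ for some~$i$. For this
$i$ we have $e(gz^i) \geq (s(g) - f(g))/d$.

If $g$ fixes $B$ then it acts there as a power of~$z$, and so $g^p(B) = 0$. Hence
$f(g) \leq d - s(g)$, which gives the second inequality.
\end{proof}

\section{Sums along cycles}
\label{section:sums}
\noindent
This section combines two familiar ideas. One is the expansion of $(yk)^p$ which
underlies the theory of splitting automorphisms, see~\cite{Khukhro}. The other
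is to bound the support of a function by passing a random line through one of
its points, as is done for lifted codes in~\cite{GuoKoppartySudan}. The lines
here are cycles of elements of~$G$.

\begin{notn}
As $d > 1$, we may choose a maximal subgroup $M$ of $G$ which contains the
stabilizer of a block. Then $M$ is normal of index~$p$, and so it contains the
stabilizer of every block. In particular $K \leq M$. The group $M$ has $p$ orbits
$\Sigma_1, \ldots, \Sigma_p$ on~$\Sigma$, which are permuted regularly by $G/M$.

Let $y \in G \setminus M$. Then $f(y) = 0$, and every cycle of $y$ on $\Sigma$
has length~$p$. For $k \in K$ we set $k_y = k^{y^{p-1}} \cdots k^y k \in K$.
By~\eqref{eqn:conj}, the value $k_y(B)$ is the sum of the values of $k$ along the
$y$-cycle through~$B$.
\end{notn}

\begin{lemma}
\label{lemma:norm}
If $k \in K$ and $y \in G \setminus M$, then $e(G) \geq \frac{p-1}{p} \, w(k_y)$.
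\end{lemma}

\begin{proof}
Since $K$ is abelian, $(yk^j)^p = y^p (k_y)^j$ for $0 \leq j < p$. The value of
this element at $B$ is $y^p(B) + j k_y(B)$. If $B \in \supp(k_y)$, then this is
non-zero for all but one~$j$. Hence
$s(yk^j) \geq \frac{p-1}{p} \abs{\supp(k_y)}$ for some~$j$. But
$yk^j \notin M$, so $f(yk^j) = 0$. Now apply Lemma~\ref{lemma:sf}.
\end{proof}

\begin{lemma}
\label{lemma:weights}
Let $k \in K$, and set $w = w(k)$ and $v = (p-1)w$.
\begin{enumerate}
\item
\label{enum:weights1}
We have $e(G) \geq v(1-v)$.
\item
\label{enum:weights2}
If $k$ is constant on its support, then $e(G) \geq 2v(1-w)/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $U = \supp(k)$ and $u_a = \abs{U \cap \Sigma_a}$. Choose $B \in \Sigma$ and
$y \in G \setminus M$ independently and uniformly at random.

Fix $1 \leq i \leq p-1$. The map $y \mapsto y^i$ permutes $G \setminus M$, and
this set consists of exactly those elements which move $B$ out of its
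$M$-orbit. So $(B, B^{y^i})$ is uniformly distributed over the $d^2(p-1)/p$
ordered pairs of blocks lying in different $M$-orbits. Since
$\sum_a u_a^2 \geq \abs{U}^2/p$, it follows that
\begin{equation}
\label{eqn:pair}
\Pr \bigl( B \in U \text{ and } B^{y^i} \in U \bigr)
= \frac{\abs{U}^2 - \sum_a u_a^2}{d^2 (p-1)/p} \leq w^2 \, .
\end{equation}

Part~(\ref{enum:weights1}): By~\eqref{eqn:pair}, the probability that $B$ lies
in~$U$ while no other block of its $y$-cycle does so is at least
$w - (p-1)w^2 = w(1-v)$. So some $y$ has at least $dw(1-v)$ cycles which meet $U$
exactly once. All $p$ blocks of such a cycle lie in $\supp(k_y)$. Hence
$w(k_y) \geq pw(1-v)$, and Lemma~\ref{lemma:norm} gives the result.

Part~(\ref{enum:weights2}): By~\eqref{eqn:pair}, the probability that exactly one
of $B$ and $B^y$ lies in~$U$ is at least $2w - 2w^2$. When this happens, the
$y$-cycle through $B$ contains between $1$ and $p-1$ blocks of~$U$. As $k$ takes
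the same non-zero value on each of them, $k_y(B) \neq 0$. So
$w(k_y) \geq 2w(1-w)$ for some~$y$, and we apply Lemma~\ref{lemma:norm} again.
\end{proof}

\begin{proposition}
\label{prop:support}
Suppose that $e(G) \leq 1/(2p)$.
\begin{enumerate}
\item
\label{enum:support1}
Every $1 \neq k \in K$ satisfies $w(k) > 1/p$.
\item
\label{enum:support2}
If $g \in G$ and $g^p \neq 1$, then $g^p$ takes at least two distinct non-zero
values on~$\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~(\ref{enum:support1}): Write $v(k) = (p-1) w(k)$. Since $1/(2p) < 2/9$,
Lemma~\ref{lemma:weights}\,(\ref{enum:weights1}) shows that no $k \in K$ has
$1/3 \leq v(k) \leq 2/3$. Now $v(kk') \leq v(k) + v(k')$, and so
\[
K_0 = \{ k \in K \mid v(k) < 1/3 \}
\]
is closed under multiplication. By~\eqref{eqn:conj} it is a normal subgroup
of~$G$.

Suppose that $K_0 \neq 1$. As $G$ is transitive on~$\Sigma$, the homomorphism
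$K_0 \rightarrow \F$, $k \mapsto k(B)$ is then surjective for every block~$B$. So
the average of $w$ over $K_0$ is $(p-1)/p$, and the average of $v$ is
$(p-1)^2/p > 1/3$. This contradicts the definition of~$K_0$.

Hence every $1 \neq k \in K$ has $v(k) > 2/3$. Using
Lemma~\ref{lemma:weights}\,(\ref{enum:weights1}) once more,
\[
1 - v(k) \leq \frac{1}{2p \, v(k)} < \frac{1}{p} \, .
\]
That is, $v(k) > (p-1)/p$ and $w(k) > 1/p$.

Part~(\ref{enum:support2}): Suppose that $k = g^p$ is constant on its support.
Lemma~\ref{lemma:sf} gives $2w(k) - 1 \leq 1/6$, so $w(k) \leq 7/12$. Since
$v(k) > 2/3$, Lemma~\ref{lemma:weights}\,(\ref{enum:weights2}) now yields
\[
e(G) > \frac{2}{p} \cdot \frac{2}{3} \cdot \frac{5}{12} = \frac{5}{9p}
> \frac{1}{2p} \, ,
\]
contrary to assumption.
\end{proof}

\section{Integrality}
\label{section:integrality}
\noindent
We now study how the values of $y^p$ are distributed as $y$ runs through a
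coset. The method is a permutation version of the description of the $p$th
Frobenius--Schur indicator as the trace of a cyclic shift on invariant tensors,
see~\cite{KSZ}. The rotation of $p$-tuples goes back at least to McKay's proof
of Cauchy's theorem~\cite{McKay}.

We start with the standard form of the orbit-counting lemma for cosets.

\begin{lemma}
\label{lemma:orbitCount}
Let the group $L$ act on a set~$X$, and let $\tau$ be a permutation of~$X$ which
permutes the $L$-orbits. Then the average number of fixed points of $\tau h$,
taken over $h \in L$, is the number of $L$-orbits fixed by~$\tau$.
\end{lemma}

\begin{proof}
If $\tau$ fixes the orbit $\xi^L$, then $\tau h$ fixes $\xi$ for exactly
$\abs{L}/\abs{\xi^L}$ elements $h \in L$. Otherwise there is no such~$h$. Now sum
over $\xi \in X$.
\end{proof}

\begin{notn}
Let $L \leq G$ and $x \in N_G(L)$, and let $O \subseteq \Sigma$ be invariant
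under $\langle L, x \rangle$. For $i \in \F$ we set
\[
a_i(xL, O) = \frac{1}{\abs{L}} \sum_{y \in xL}
\abs{ \{ B \in O \mid y^p(B) = i \} } \, .
\]
\end{notn}

\begin{lemma}
\label{lemma:congruence}
The numbers $p \, a_i(xL,O)$ for $i \in \F$ are integers, and they are all
congruent to each other modulo~$p$.
\end{lemma}

\begin{proof}
Let $\Delta \subseteq \Omega$ be the union of the blocks in~$O$. Form the
quotient $X$ of $\Delta^p$ in which
\[
(\alpha_0, \ldots, \alpha_{p-1}) \quad \text{and} \quad
\bigl(\alpha_0^{z^{t_0}}, \ldots, \alpha_{p-1}^{z^{t_{p-1}}}\bigr)
\]
are identified whenever $t_0 + \cdots + t_{p-1} = 0$ in~$\F$. We write
$[\alpha_0, \ldots, \alpha_{p-1}]$ for the class of a tuple. Since $z$ is
central, the diagonal action of $\langle L, x \rangle$ passes to~$X$. So do the
maps
\begin{align*}
\rho \colon [\alpha_0, \alpha_1, \ldots, \alpha_{p-1}] & \mapsto
[\alpha_{p-1}, \alpha_0, \ldots, \alpha_{p-2}] \, , \\
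\zeta \colon [\alpha_0, \alpha_1, \ldots, \alpha_{p-1}] & \mapsto
[\alpha_0^z, \alpha_1, \ldots, \alpha_{p-1}] \, .
\end{align*}
Both commute with the diagonal action. They also commute with each other, for
applying $z$ to any one coordinate induces the same map $\zeta$ on~$X$. Each
fibre of the natural map $X \rightarrow O^p$ has $p$ elements, and these are
permuted cyclically by~$\zeta$.

Let $y \in xL$. Then $y\rho$ sends the fibre over $(B_0, \ldots, B_{p-1})$ to the
fibre over $(B_{p-1}^y, B_0^y, \ldots, B_{p-2}^y)$. As $y^p \in K$, the fibres
which it preserves are precisely those over the tuples
$(B, B^y, \ldots, B^{y^{p-1}})$ with $B \in O$. If $\alpha \in B$, then
\[
[\alpha, \alpha^y, \ldots, \alpha^{y^{p-1}}]^{y\rho}
= [\alpha^{y^p}, \alpha^y, \ldots, \alpha^{y^{p-1}}] \, ,
\]
and so $y\rho$ acts on the fibre in question as $\zeta^{y^p(B)}$. It follows that
$y \rho \zeta^{-i}$ has exactly $p \abs{\{B \in O \mid y^p(B) = i\}}$ fixed
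points on~$X$.

By Lemma~\ref{lemma:orbitCount}, therefore, $p \, a_i(xL,O)$ is the number of
$L$-orbits on $X$ which are fixed by $x \rho \zeta^{-i}$. These orbits are
permuted by~$\zeta$, and $\zeta^p = 1$. So their number is congruent modulo~$p$
to the number of $L$-orbits which are fixed by both $\zeta$ and~$x\rho$. The
latter does not depend on~$i$.
\end{proof}

\begin{example}
The $a_i$ themselves need not be integers. Let $G = C_p \wr C_p$ in its action
of degree~$p^2$. Elements of the base group have trivial $p$th power, and the
$p$th powers of the other elements are equidistributed over $\langle z \rangle$.
So $a_i(G,\Sigma) = (p-1)/p$ for every $i \neq 0$.
\end{example}

\begin{proposition}
\label{prop:integral}
Suppose that $L$ has index $p$ in $N = \langle L, x \rangle$, and that $h^p = 1$
for all $h \in L$. Then $a_i(xL,O)$ is an integer for every $i \in \F$.
\end{proposition}

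\begin{proof}
Let $1 \leq r \leq p-1$. The map $y \mapsto y^r$ is a permutation of~$N$ which
carries $xL$ onto $x^r L$, and $(y^r)^p(B) = r \, y^p(B)$. Hence
$a_1(x^r L, O) = a_{1/r}(xL, O)$, the inverse being taken in~$\F$. Also
$a_1(L,O) = 0$ by the assumption on~$L$. Therefore
\[
\sum_{i \neq 0} a_i(xL, O) = \sum_{r=0}^{p-1} a_1(x^r L, O) = p \, a_1(N,O) \, .
\]
The right hand side is an integer, by Lemma~\ref{lemma:congruence} applied to the
trivial coset of~$N$. So $p$ divides $\sum_{i \neq 0} p \, a_i(xL,O)$.

By the same lemma, the integers $p \, a_i(xL,O)$ have a common residue~$t$
modulo~$p$. We have just shown that $(p-1)t \equiv 0 \pmod{p}$. Hence
$t \equiv 0$, as required.
\end{proof}

\section{Normal subgroups of large exponent}
\label{section:minimal}
\noindent
It remains to find a coset to which Proposition~\ref{prop:integral} applies, and
to compare the averages of $s$ and $f$ over it.

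\begin{lemma}
\label{lemma:dichotomy}
There is an element $g \in G$ with $g^p \neq 1$ which has at least one of the
following properties:
\begin{enumerate}
\item
\label{enum:dich1}
$g^p$ is constant on its support.
\item
\label{enum:dich2}
$s(g) \geq 2 f(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be minimal among the normal subgroups of $G$ which have exponent greater
than~$p$. Choose $L \trianglelefteq G$ of index $p$ in~$N$, and $x \in N$ with
$x^p \neq 1$. By minimality $h^p = 1$ for all $h \in L$, and so
$N = \langle L, x \rangle$. Since $N/L$ is central in $G/L$, the coset $xL$ is
invariant under conjugation by~$G$.

Let $O_1, \ldots, O_c$ be the orbits of $N$ on~$\Sigma$. They are permuted
transitively by~$G$. So by~\eqref{eqn:conj} and the invariance of~$xL$, the
number $a_i = a_i(xL, O_j)$ does not depend on~$j$. It is a non-negative integer
by Proposition~\ref{prop:integral}. Setting $a = \sum_{i \neq 0} a_i$, we have
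\[
\frac{1}{\abs{L}} \sum_{y \in xL} s(y) = ac \, .
\]
As $s(x) > 0$, it follows that $a \geq 1$.

Suppose first that $a = 1$. Since the $a_i$ are integers, there is just one
$i \neq 0$ with $a_i \neq 0$. So $y^p(B) \in \{0, i\}$ for all $y \in xL$ and all
$B \in \Sigma$, and $g = x$ has property~(\ref{enum:dich1}).

Now suppose that $a \geq 2$. An $L$-orbit on $\Sigma$ which is fixed by $x$ is
one of the~$O_j$. So by Lemma~\ref{lemma:orbitCount} the average of $f$ over $xL$
is at most~$c$, and therefore
\[
\sum_{y \in xL} \bigl( s(y) - 2 f(y) \bigr) \geq 0 \, .
\]
The terms with $y^p = 1$ are not positive, so the sum remains non-negative when
they are omitted. At least one term is left, namely that for $y = x$. Hence some
$g \in xL$ with $g^p \neq 1$ has property~(\ref{enum:dich2}).
\end{proof}

\begin{rk}
When $a = 1$ the averages of $s$ and $f$ over $xL$ may be equal, and then
averaging alone does not produce an element of positive excess. This is why we
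need each $a_i$ to be an integer, and not merely their sum.
\end{rk}

\begin{proposition}
\label{prop:main}
If Hypothesis~\ref{hypo:central} holds, then $e(G) > 1/(2p)$.
\end{proposition}

\begin{proof}
Suppose that $e(G) \leq 1/(2p)$, and let $g$ be as in
Lemma~\ref{lemma:dichotomy}. By
Proposition~\ref{prop:support}\,(\ref{enum:support2}), the function $g^p$ is not
constant on its support. So $s(g) \geq 2f(g)$. Lemma~\ref{lemma:sf} and
Proposition~\ref{prop:support}\,(\ref{enum:support1}) now give
\[
e(G) \geq \frac{s(g) - f(g)}{d} \geq \frac{w(g^p)}{2} > \frac{1}{2p} \, ,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BurnessTongViet}
T.~C. Burness and H.~P. Tong-Viet.
\newblock Primitive permutation groups and derangements of prime power order.
\newblock {\em Manuscripta Math.}, 150:255--291, 2016.
\newblock arXiv:1410.5799.

\bibitem{GardinerPraeger}
A.~Gardiner and C.~E. Praeger.
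\newblock Transitive permutation groups with bounded movement.
\newblock {\em J. Algebra}, 168:798--803, 1994.

\bibitem{GuoKoppartySudan}
A.~Guo, S.~Kopparty, and M.~Sudan.
\newblock New affine-invariant codes from lifting.
\newblock In {\em Proceedings of the 4th Conference on Innovations in
  Theoretical Computer Science}. ACM, New York, 2013.

\bibitem{HKKP}
A.~Hassani, M.~Khayaty, E.~I. Khukhro, and C.~E. Praeger.
\newblock Transitive permutation groups with bounded movement having maximal
  degree.
\newblock {\em J. Algebra}, 214:317--337, 1999.

\bibitem{KSZ}
Y.~Kashina, Y.~Sommerh\"auser, and Y.~Zhu.
\newblock On higher {F}robenius--{S}chur indicators.
\newblock {\em Mem. Amer. Math. Soc.}, 181(855), 2006.
\newblock arXiv:math/0311199.

\bibitem{Khukhro}
E.~I. Khukhro.
\newblock {\em Nilpotent groups and their automorphisms}.
\newblock Walter de Gruyter, Berlin, 1993.

\bibitem{MannPraeger}
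A.~Mann and C.~E. Praeger.
\newblock Transitive permutation groups of minimal movement.
\newblock {\em J. Algebra}, 181:903--911, 1996.

\bibitem{McKay}
J.~H. McKay.
\newblock Another proof of {C}auchy's group theorem.
\newblock {\em Amer. Math. Monthly}, 66:119, 1959.

\bibitem{Praeger}
C.~E. Praeger.
\newblock On permutation groups with bounded movement.
\newblock {\em J. Algebra}, 144:436--442, 1991.

\end{thebibliography}

\end{document}
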